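\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
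\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\fu{{\mathfrak u}}

\title[Automorphism groups and the stability threshold]{Automorphism groups of Fano varieties and the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimension of the automorphism group of a klt Fano variety $X$ is bounded in terms of $n=\dim X$ and the stability threshold $\delta(X)$ alone, and we find the optimal leading term of this bound. If $\delta(X)\ge 1-\frac1{5(n+1)^2}$, then $\dim\Aut(X)\le n(n+2)$, with equality only for $\P^n$. The main tool for the latter is a sharp Clifford-type inequality for sheaves of slope less than $\delta$. As an application, we turn large groups of automorphisms into explicit estimates of K-unstability.
\end{abstract}

\maketitle

\section{Introduction}

By Matsushima's theorem and its algebraic counterpart (\cite{Mat,ABHX}), a K-polystable Fano variety has a reductive automorphism group. In dimension $n$ this forces $\dim\Aut(X)\le n(n+2)$, the value attained by $\P^n$. The same inequality holds for K-semistable Fano varieties, since they degenerate to K-polystable ones (\cite{LWX}). Without a stability assumption there is no bound in terms of $n$, because the unipotent radical can be arbitrarily large.

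The unipotent radical is understood when a large group acts. For toric varieties it is described by Demazure roots (\cite{Dem,Nill}). Barban, Hwang and Kwon (\cite{BHK}) extended this description to smooth complete toroidal horospherical varieties and used it to produce K-unstable Fano varieties. They also asked how the unipotent radical of a spherical variety is reflected in its geometry. In another direction, Hwang and Mok (\cite{HM}) obtained the bound $n(n+2)$ for Fano manifolds of Picard number one under assumptions on their minimal rational curves; see also \cite{FOX}.

In this paper we consider arbitrary klt Fano varieties, and ask how unstable a variety must be in order to carry a group of given size. Instability is measured by the stability threshold $\delta(X)$ of \cite{FO,BJ}; the variety is K-semistable exactly when $\delta(X)\ge1$. Reductivity itself does not persist below this value: there are toric Fano threefolds with non-reductive automorphism group and $\delta$ arbitrarily close to $1$ (Example \ref{ex:toric}). Our first result is that the dimension bound does persist, together with its equality case.

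\begin{theorem}[Corollary \ref{cor:gap}]\label{main:gap}
Let $X$ be a klt Fano variety of dimension $n$ such that
\[
\delta(X)\ge 1-\frac{1}{5(n+1)^2}.
\]
Then $\dim\Aut(X)\le n(n+2)$, and equality holds if and only if $X\simeq\P^n$.
\end{theorem}

The second result covers all values of $\delta(X)$.

\begin{theorem}[Theorem \ref{thm:growth} and Example \ref{ex:wps}]\label{main:growth}
Let $X$ be a klt Fano variety of dimension $n\ge2$, and put $t=\min\{1,\delta(X)\}$. Then
\[
\dim\Aut(X)\le\frac{1}{(n-1)!}\Big(\frac{n+1}{t}-n\Big)^{n-1}+C_n\,t^{-(n-2)}
\]
for an explicit constant $C_n$. As $t\to0$, both the exponent and the coefficient of the leading term are optimal.
\end{theorem}

Neither theorem assumes anything on the volume, the Picard number or the Cartier index. The varieties in question form unbounded families, so the statements do not follow from boundedness.

Theorem \ref{main:gap} rests on an inequality valid for every polarization $L$. Normalize the degree of a sheaf by $\deg\cE=n\,c_1(\cE)\cdot L^{n-1}/L^n$, and call $\deg\cE/\rk\cE$ its slope.

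\begin{theorem}[Theorem \ref{thm:clifford} and Corollary \ref{cor:clifford}]\label{main:clifford}
Let $L$ be an ample $\Q$-Cartier divisor on a projective klt variety $X$. Let $\cE$ be a torsion-free sheaf whose nonzero subsheaves all have slope at most $\mu$, where $0\le\mu<\delta(L)$. Then
\[
h^0(X,\cE)\le\frac{\delta(L)}{\delta(L)-\mu}\,\rk\cE .
\]
\end{theorem}

Equality holds for the universal quotient bundle of every Grassmannian. The model for this statement is the estimate of the first Laplace eigenvalue by Bourguignon, Li and Yau (\cite{BLY}), extended to vector bundles by Arezzo, Ghigi and Loi (\cite{AGL}). Here $\delta(L)$ replaces the eigenvalue, and a rank estimate for a Toeplitz operator replaces the Rayleigh quotient, so that singularities and base points play no role. We use two earlier ideas. The relation between $\delta_m$ and balanced metrics is due to Rubinstein, Tian and Zhang (\cite{RTZ}). The relation between the second variation at a balanced metric and the Berezin transform appears in \cite{IKPS,Ioos}.

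We apply the inequality to the canonical extension of the tangent sheaf. Its slopes are controlled by an argument of Tian (\cite{Tian}), which was carried over to singular varieties in \cite{DGP} and used for K-unstable ones by Hisamoto and Iwai (\cite{HI}).

The leading term in Theorem \ref{main:growth} comes from a second sharp inequality.

\begin{theorem}[Theorem \ref{thm:vector}]\label{main:vector}
Let a vector group $U$ act faithfully on a klt Fano variety $X$ of dimension $n\ge2$, with one-dimensional general orbits. Send a general point to its stabilizer, which is a hyperplane of $U$. If the image of this rational map to the dual projective space has dimension $n-1$ and degree $k^{n-1}$, where $k\ge1$ is real, then
\[
\delta(X)\le\frac{n+1}{n+k}.
\]
\end{theorem}

We do not know the best threshold in Theorem \ref{main:gap}. For $n\ge3$, the variety $\P(1,\ldots,1,2)$ shows that it cannot be lowered to $1-\frac1{n+2}$.

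\begin{question}
Does $\delta(X)>\frac{n+1}{n+2}$ imply $\dim\Aut(X)\le n(n+2)$?
\end{question}

\subsection*{Outline}
Section \ref{sec:prelim} collects known material on stability thresholds, group actions and the canonical extension. In Section \ref{sec:main} we prove Theorems \ref{main:clifford}, \ref{main:gap}, \ref{main:vector} and \ref{main:growth}, in this order. Section \ref{sec:app} contains criteria for K-unstability and the examples mentioned above.

\subsection*{Notation}
We work over $\C$. A Fano variety is a normal projective klt variety $X$ with $-K_X$ ample. Its automorphism group is linear algebraic, with identity component $\Aut^0(X)$. The unipotent radical of a group $G$ is $R^u(G)$. For $u\in\R^d_{\ge0}$ we write $|u|=\sum u_i$. We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and normalize curvature forms so that they represent Chern classes.

\section{Preliminaries}\label{sec:prelim}

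\subsection{Stability thresholds}
Let $L$ be an ample $\Q$-Cartier divisor on a projective klt variety $X$ of dimension $n$. For a prime divisor $E$ on a birational model $\pi\colon X'\to X$, let $A_X(E)$ be its log discrepancy, and put
\[
S(E)=\frac1{L^n}\int_0^\infty\vol(\pi^*L-sE)\,ds,\qquad
T(E)=\sup\{s:\pi^*L-sE\text{ is big}\}.
\]
The \emph{stability threshold} is $\delta(L)=\inf_EA_X(E)/S(E)$. For a Fano variety, $\delta(X)=\delta(-K_X)$.

Throughout, $m$ is a sufficiently divisible positive integer. Let $\ell=h^0(X,mL)$. Define $\delta_m(L)$ as the infimum of the log canonical thresholds of the divisors $\frac1{m\ell}\sum_i\dv(s_i)$, where $(s_i)$ runs over the bases of $H^0(X,mL)$.

\begin{theorem}[\cite{BJ}]\label{thm:BJ}
The following hold.
\begin{enumerate}
\item $\delta(L)=\lim_m\delta_m(L)>0$.
\item $T(E)\le(n+1)S(E)$.
\item $S(E)=\lim_m\frac1{m\ell}\sum_i\ord_E(s_i)$, where $(s_i)$ is a basis of $H^0(X,mL)$ compatible with the filtration by $\ord_E$.
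\item Let $X$ be a toric Fano variety with primitive ray generators $v_i$, and let $b$ be the barycenter of $\{u:\langle u,v_i\rangle\ge-1\ \text{for all }i\}$. Then $\delta(X)=\min_i(1+\langle b,v_i\rangle)^{-1}$.
\end{enumerate}
\end{theorem}

With the degree normalized as in the introduction, asymptotic Riemann--Roch for a torsion-free sheaf $\cE$ reads
\begin{equation}\label{eq:RR}
\frac{h^0(X,\cE\otimes\cO_X(mL))}{h^0(X,mL)}=\rk\cE+\frac{\deg\cE}{m}+O(m^{-2}).
\end{equation}

\subsection{Groups acting in a given dimension}
The next lemma is classical.

\begin{lemma}\label{lem:classical}
Let a connected linear algebraic group $G$ act faithfully on a variety $Y$ of dimension $a\ge1$. Suppose that $G$ is reductive, or that $Y=G/M$ with $M$ maximal among the proper connected closed subgroups. Then $\dim G\le a(a+2)$, and equality implies $Y\simeq\P^a$.
\end{lemma}

\begin{proof}
Let $G$ be reductive, with maximal compact subgroup $K$. The stabilizer in $K$ of a smooth point acts faithfully on the tangent space, so it embeds in $U(a)$. Hence $\dim G=\dim_\R K\le a^2+2a$. If equality holds, the $K$-orbit is open and compact. Then $Y$ is a rational homogeneous space, on which $K$ acts transitively with isotropy $U(a)$. An invariant K\"ahler metric has constant holomorphic sectional curvature, so $Y\simeq\P^a$.

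Now let $G$ be non-reductive and $Y=G/M$. The center $Z$ of $R^u(G)$ is a nontrivial normal vector subgroup. Faithfulness gives $Z\not\subset M$, so $ZM=G$. Being commutative, $Z$ acts simply transitively on $Y$. Thus $M$ embeds in $\mathrm{GL}(Z)$, and $\dim G\le a^2+a$.
\end{proof}

\subsection{The tangent sheaf and its canonical extension}\label{ssec:ext}
Let $X$ be a Fano variety of dimension $n\ge2$. Put $L=-K_X$ and $t=\min\{1,\delta(X)\}$.

\begin{lemma}\label{lem:order}
Let $\xi_1,\ldots,\xi_i$ be global vector fields on $X$, and let $x$ be a smooth point at which $\sigma=\xi_1\wedge\cdots\wedge\xi_i$ does not vanish. Let $f\ne0$ be a rational function such that $f\sigma$ is regular on $X_{\rm reg}$. Then $f$ is regular at $x$, and $\ord_xf\le n(n+1)/t$.
\end{lemma}

\begin{proof}
Let $D$ be the divisorial part of the zero scheme of $f\sigma$. Near $x$ it equals $\dv(f)$. Pass to a small $\Q$-factorialization, which is an isomorphism over $X_{\rm reg}$. There $D$ represents $c_1(\cF)$, where $\cF$ is the saturated subsheaf of the tangent sheaf spanned by the $\xi_j$.

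On a $\Q$-factorial log canonical variety with nef anticanonical class, every torsion-free quotient of the tangent sheaf has non-negative degree on every movable curve class (\cite[Theorem 1.4]{Ou}). By \cite{BDPP}, $L-D$ is therefore pseudo-effective. For the exceptional divisor $E$ of the blow-up of $x$, we obtain
\[
\ord_xf\le T(E)\le(n+1)S(E)\le(n+1)A_X(E)/t=n(n+1)/t.\qedhere
\]
\end{proof}

Let $\widetilde X\to X_{\rm reg}$ be the principal $\G_m$-bundle associated with $-K_X$. Its $\G_m$-invariant vector fields form the Atiyah bundle, an extension of the tangent bundle by the trivial line bundle. The \emph{canonical extension} $\cA$ is the reflexive sheaf on $X$ extending this bundle. It has rank $n+1$ and degree $n$.

The group $\Aut^0(X)\times\G_m$ acts faithfully on $\widetilde X$. For a closed subgroup $G'$, we thus have $\Lie(G')\subset H^0(X,\cA)$. The subsheaf generated by $\Lie(G')$ has rank equal to the dimension of a general $G'$-orbit in $\widetilde X$.

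The following is the quantitative form of the semistability of $\cA$ (\cite{Tian,DGP,HI}). We claim no novelty for it, but include a proof of the form we need.

\begin{proposition}\label{prop:slope}
Every saturated subsheaf $\cF\subset\cA$ of rank $r$ satisfies
\[
\deg\cF\le n(1-t)+\frac{n}{n+1}\,tr .
\]
\end{proposition}

We first recall the metric used in the proof. Let $\pi\colon\widehat X\to X$ be a log resolution which is an isomorphism over $X_{\rm reg}$. Write $E=\sum E_k$ for the exceptional divisor, $s_k$ for a defining section of $E_k$, and $a_k>-1$ for its discrepancy. Let $\theta\in\pi^*c_1(X)$ be the pullback of a multiple of a Fubini--Study form. We may choose $\pi$, Hermitian metrics and numbers $\varepsilon_k>0$ so that $\rho=\sum\varepsilon_k\log|s_k|^2\le0$ and $\theta+dd^c\rho$ extends from $\widehat X\setminus E$ to a K\"ahler form $\omega_0$.

\begin{theorem}[\cite{LTW,DZ,BBEGZ}]\label{thm:metric}
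Let $0<t'<t$ be rational. There are a smooth volume form $dV$, a constant $C$, and a bounded $\theta$-psh function $\varphi$, smooth outside $E$, such that $\omega=\theta+dd^c\varphi$ satisfies on $\widehat X\setminus E$
\[
\omega^n=e^{-t'\varphi}\prod_k|s_k|^{2a_k}\,dV,\qquad
\Ric\omega=t'\omega+(1-t')\theta,\qquad
\omega\le Ce^{-C\rho}\omega_0 .
\]
\end{theorem}

This is extracted from the references as follows. For general $D\in|-mK_X|$ the pair $(X,D)$ is log canonical. So $(X,\frac{1-t'}mD)$ has stability threshold at least $(1-\frac1m)\delta(X)/t'$, which exceeds $1$ for large $m$. Its Ding functional is then coercive (\cite{LTW}, \cite[\S6]{DZ}). The Ding functional of the equation above is larger up to an additive constant, so it is coercive too, and a minimizer is a bounded solution (\cite[\S5]{DZ}).

Smoothness and the last inequality come from the Laplacian estimate of \cite[Appendix B]{BBEGZ}. Put $\psi^-=t'\varphi+\sum_{a_k<0}|a_k|\log|s_k|^2$. The proof of that estimate applies the maximum principle, on smooth approximations, to $\log\tr_{\omega_0}\omega+\psi^--C(\varphi-\rho)$, and bounds this function above on all of $\widehat X\setminus E$.

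\begin{proof}[Proof of Proposition \ref{prop:slope}]
We may assume that $q=n+1-r>0$. Take $\omega$ as in Theorem \ref{thm:metric}. After enlarging $C$, the equation gives $\omega\ge C^{-1}e^{C\rho}\omega_0$. The interior gradient estimate for the Laplacian of $\omega_0$ gives $|d\varphi|_{\omega_0}\le Ce^{-C\rho}$.

Let $\widehat\cA$ be the Atiyah bundle of $\pi^*(-mK_X)$. Outside $E$ it is isomorphic to $\cA$. There, the metric of curvature $m\omega$ splits it smoothly as $\cO\oplus T_{\widehat X}$, and the second fundamental form is a constant multiple of the parallel tensor $\omega$. Equip $T_{\widehat X}$ with $\omega$, and $\cO$ with a constant metric. The mean curvature of $\widehat\cA$ is then block diagonal, with blocks $ns$ and $\omega^{-1}\Ric\omega-s\Id$. The number $s>0$ can be prescribed by scaling the metric on $\cO$. For $s=t'/(n+1)$, the mean curvature is at least $c\Id$, where $c=t'n/(n+1)$.

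Extend $\cF$ to a saturated subsheaf $\widehat\cF\subset\widehat\cA$. Give $\det(\widehat\cA/\widehat\cF)$ a smooth metric, with curvature $\eta$. Let $\sigma\colon\bigwedge^q\widehat\cA\to\det(\widehat\cA/\widehat\cF)$ be the natural map, and let $O$ be the complement of $E\cup\{\sigma=0\}$. On $O$, the Bochner inequality gives
\[
\tr_\omega dd^c\log|\sigma|^2\ge qc-\tr_\omega\eta .
\]
Our splitting differs from the one defined by $\theta$ by a multiple of $\partial\varphi$. The estimates above therefore bound $|\sigma|^2$ by a constant times a power of $e^{-\rho}$. For large $C'$, the function $u=\log|\sigma|^2+C'\rho$ tends to $-\infty$ at the boundary of $O$, and
\[
\tr_\omega dd^cu\ge f\coloneqq qc-\tr_\omega\big(\eta-C'(\omega_0-\theta)\big).
\]

Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. For every $j$, the function $\chi(u+j)$ has compact support in $O$. Hence
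\[
0=\int_O\tr_\omega dd^c\chi(u+j)\;\omega^n\ge\int_O\chi'(u+j)f\,\omega^n .
\]
The function $f$ is integrable because $\int\omega_0\wedge\omega^{n-1}<\infty$. Letting $j\to\infty$ gives $\int_Of\omega^n\le0$. Since $\varphi$ is bounded, this integral can be computed in cohomology. The class of $\omega_0-\theta$ is exceptional and contributes nothing. Thus $n-\deg\cF\ge qc$, and we let $t'\to t$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{A Clifford-type inequality}

\begin{definition}
Let $\cE$ be a torsion-free sheaf and $V\subset H^0(X,\cE)$ a subspace. We write $\cE_V$ for the subsheaf generated by $V$, and $\rk V$ for its rank. We call $V\ne0$ \emph{stable} if
\[
\frac{\dim W}{\rk W}<\frac{\dim V}{\rk V}\qquad\text{for every subspace }0\ne W\subsetneq V .
\]
\end{definition}

\begin{setup}\label{setup}
In this subsection, $X$ is a projective klt variety, $L$ is an ample $\Q$-Cartier divisor, and $V\subset H^0(X,\cE)$ is stable of dimension $N$ and rank $r$. We fix a closed coordinate ball $B\subset X_{\rm reg}$ near which $\cE_V$ is locally free. Near $B$, we trivialize $\cE_V$ and the line bundles $\cO_X(mL)$ holomorphically. The Lebesgue measure on $B$ is denoted by $\lambda$.
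\end{setup}

\begin{theorem}\label{thm:clifford}
In Setup \ref{setup}, we have $\deg\cE_V\ge\delta(L)\,r\,(1-r/N)$.
\end{theorem}

The proof uses suitable Hermitian products on $H^0(X,mL)$ and on $V$, provided by the next two lemmas. Norms of operators are Hilbert--Schmidt norms.

\begin{lemma}\label{lem:key}
Suppose that $mL$ is very ample and $0<\tau<\delta_m(L)/m$. Put $R=H^0(X,mL)$ and $\ell=\dim R$. There are a Hermitian product on $R$ and a probability measure $\nu$ on $B$, with continuous positive density, having the following property. Let $\Pi(x)$ be the orthogonal projection of $R$ with kernel $\{s:s(x)=0\}$, and set $Q_f=\ell\int f\,\Pi\,d\nu$ for $f\in L^2(\nu)$. Then $Q_1=\Id$, and
\[
\|Q_f\|^2\le\frac{\ell}{1+\tau}\int|f|^2d\nu\qquad\text{whenever }\int f\,d\nu=0 .
\]
\end{lemma}

\begin{proof}
For a basis $s=(s_1,\ldots,s_\ell)$ of $R$, put
\[
\Phi(s)=\int_B\Big(\sum_i|s_i|^2\Big)^{-\tau}d\lambda .
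\]
Fix a basis $s^0$ with $\sum|s^0_i|^2\le1$ on $B$. We claim that $g\mapsto\Phi(gs^0)$ attains a maximum on $\mathrm{SL}_\ell(\C)$.

By the Cartan decomposition, $\sum|(gs^0)_i|^2=\sum e^{a_i}|u_i|^2$, where $u\in \mathrm{SU}(\ell)s^0$, $a_1\ge\cdots\ge a_\ell$ and $\sum a_i=0$. Choose $0<\varepsilon<1$ such that $\tau'=\tau(1+\ell\varepsilon)<\delta_m(L)/m$. Apply the inequality of arithmetic and geometric means, with weight $\frac{1-\varepsilon}\ell+\varepsilon$ for $i=1$ and weight $\frac{1-\varepsilon}\ell$ otherwise. Since $|u_i|\le1$, it gives
\[
\Phi(gs^0)\le e^{-\tau\varepsilon a_1}\int_B\prod_i|u_i|^{-2\tau'/\ell}\,d\lambda .
\]
By the definition of $\delta_m(L)$, the number $\tau'/\ell$ is smaller than the log canonical threshold of $\prod u_i$ at every point of $B$. By \cite[Theorem 0.2]{DK}, the last integral is then a continuous function of $u$, so it is bounded on the compact set $\mathrm{SU}(\ell)s^0$. Hence $\Phi(gs^0)\to0$ as $g\to\infty$, which proves the claim.

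Let $s$ be a maximizing basis and declare it orthonormal. Put $\nu=\Phi(s)^{-1}(\sum|s_i|^2)^{-\tau}\lambda$. For a traceless Hermitian operator $H$ on $R$ and $z\in\R$,
\[
\frac{\Phi(e^{zH/2}s)}{\Phi(s)}=\int\big(\tr(e^{zH}\Pi)\big)^{-\tau}d\nu .
\]
This is maximal at $z=0$. The first derivative gives $\int\tr(H\Pi)\,d\nu=0$ for all such $H$, that is, $Q_1=\Id$. The second derivative gives
\[
(1+\tau)\int\big(\tr(H\Pi)\big)^2d\nu\le\int\tr(H^2\Pi)\,d\nu=\frac{\|H\|^2}{\ell}.
\]
If $f$ is real with mean zero, then $H=Q_f$ is traceless and Hermitian. By Cauchy--Schwarz,
\[
\|H\|^2=\ell\int f\,\tr(H\Pi)\,d\nu\le\Big(\frac{\ell}{1+\tau}\int f^2d\nu\Big)^{1/2}\|H\| .
\]
For complex $f$, add the resulting inequalities for the real and imaginary parts.
\end{proof}

The second lemma is a version of the balancing in \cite{BLY,Wang,AGL}.

\begin{lemma}\label{lem:balance}
Let $\nu$ be as in Lemma \ref{lem:key}. There is a Hermitian product on $V$ for which the orthogonal projections $P(x)$ with kernel $\{v\in V:v(x)=0\}$ satisfy $\int P\,d\nu=\frac rN\Id$.
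\end{lemma}

\begin{proof}
Regard the elements of $V$ as maps $B\to\C^r$. For a basis $v$, put
\[
\Psi(v)=\int\log\det\Big(\sum_iv_iv_i^*\Big)d\nu .
\]
Fix a Hermitian product on $V$. Let $H\ne0$ be traceless and Hermitian, with orthonormal eigenbasis $v$ and eigenvalues $a_1\ge\cdots\ge a_N$. By the Cauchy--Binet formula,
\[
\Psi(e^{zH/2}v)=\int\log\sum_{|I|=r}e^{za_I}|\det v_I|^2\,d\nu,\qquad a_I=\sum_{i\in I}a_i .
\]
This is a convex function of $z$. Put $W_i=\langle v_1,\ldots,v_i\rangle$, and let $I$ be the set of indices at which $\rk W_i$ jumps. Then $\det v_I\not\equiv0$, so $\log|\det v_I|$ is integrable. Stability gives $\rk W_i>ir/N$ for $0<i<N$. Hence
\[
a_I=\sum_{i<N}(a_i-a_{i+1})\rk W_i+a_Nr>\frac rN\sum_ia_i=0 .
\]
So $\Psi(e^{zH/2}v)\to+\infty$ as $z\to+\infty$.

By convexity, and by compactness of the unit sphere of operators $H$, the function $\Psi$ attains a minimum on the $\mathrm{SL}(V)$-orbit of an orthonormal basis. Declare a minimizing basis orthonormal. The derivative there in the direction $H$ is $\int\tr(HP)\,d\nu$. Thus $\int P\,d\nu$ is scalar, and its trace is $r$.
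\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
Fix $0<c<\delta(L)$. For large $m$, Lemma \ref{lem:key} applies with $\tau=c/m$. Choose the Hermitian products given by the two lemmas, and consider the positive semidefinite operator
\[
Q=\ell\int P\otimes\Pi\,d\nu\qquad\text{on }V\otimes R .
\]
The kernel of $P(x)\otimes\Pi(x)$ is the kernel of evaluation at $x$. Hence $Q$ vanishes on the kernel of the multiplication map $V\otimes R\to H^0(X,\cE_V\otimes\cO_X(mL))$. It follows that
\[
h^0(X,\cE_V\otimes\cO_X(mL))\ge\rk Q\ge\frac{(\tr Q)^2}{\|Q\|^2}=\frac{r^2\ell^2}{\|Q\|^2}.
\]

Write $P=\frac rN\Id+P_0$. The matrix entries of $P_0$ have mean zero, and $\|P_0(x)\|^2=r-r^2/N$ for every $x$. Accordingly $Q=\frac rN\Id+Q'$, with $Q'$ traceless. The blocks of $Q'$ are the operators $Q_f$, where $f$ runs over the entries of $P_0$. By Lemma \ref{lem:key},
\[
\|Q\|^2\le\frac{\ell r^2}{N}+\frac{\ell}{1+\tau}\Big(r-\frac{r^2}N\Big)=\ell r\,\frac{1+\tau r/N}{1+\tau}.
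\]
Therefore
\[
\frac{h^0(X,\cE_V\otimes\cO_X(mL))}{\ell}\ge r\,\frac{1+\tau}{1+\tau r/N}
=r+\frac{cr}{m}\Big(1-\frac rN\Big)+O(m^{-2}).
\]
Comparing with \eqref{eq:RR} gives $\deg\cE_V\ge cr(1-r/N)$. Finally, let $c\to\delta(L)$.
\end{proof}

\begin{corollary}\label{cor:clifford}
If all nonzero subsheaves of $\cE$ have slope at most $\mu$, where $0\le\mu<\delta(L)$, then $h^0(X,\cE)\le\frac{\delta(L)}{\delta(L)-\mu}\rk\cE$.
\end{corollary}

\begin{proof}
We may assume $H^0(X,\cE)\ne0$. Among the nonzero subspaces maximizing $\dim V/\rk V$, choose one of least dimension. It is stable, so $\mu\ge\delta(L)(1-r/N)$. Moreover $h^0(X,\cE)/\rk\cE\le N/r$.
\end{proof}

\subsection{The gap theorem}
From now on, $X$ is a Fano variety of dimension $n\ge2$; in dimension one Theorem \ref{main:gap} is trivial. We put $L=-K_X$, $G=\Aut^0(X)$ and $t=\min\{1,\delta(X)\}$. For a space $W$ of sections of a torsion-free sheaf, define its \emph{excess} by
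\[
e(W)=\dim W-(n+1)\rk W .
\]

\begin{theorem}\label{thm:excess}
If a subspace $W\subset H^0(X,\cA)$ has excess $e>0$, then
\[
\frac1{\delta(X)}\ge1+\frac{e}{n(n+1)(n+1+e)} .
\]
\end{theorem}

\begin{proof}
We construct saturated subsheaves $0=\cF_0\subset\cF_1\subset\cdots$ of $\cA$. Given $\cF_{i-1}$, let $W_{i-1}$ be the image of $W$ in $H^0(X,\cA/\cF_{i-1})$. If $e(W_{i-1})\le0$, we stop. Otherwise, choose a nonzero subspace $V_i\subset W_{i-1}$ maximizing $\dim V_i/\rk V_i$, and of least dimension among these. It is stable. Its dimension $N_i$ and rank $r_i$ satisfy $e_i\coloneqq N_i-(n+1)r_i>0$. Let $\cF_i/\cF_{i-1}$ be the saturation of the subsheaf generated by $V_i$.

The kernel of $W_{i-1}\to W_i$ contains $V_i$ and has the same rank. By maximality it equals $V_i$, so $e(W_i)=e(W_{i-1})-e_i$. The process therefore stops at a subsheaf $\cF$ of rank $r=\sum r_i$, with $e'\coloneqq\sum e_i\ge e$. We have
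\[
r_i\Big(1-\frac{r_i}{N_i}\Big)=\frac{nr_i}{n+1}+\frac1{n+1}\cdot\frac{e_i}{n+1+e_i/r_i}
\ge\frac{nr_i}{n+1}+\frac1{n+1}\cdot\frac{e_i}{n+1+e'} .
\]
Apply Theorem \ref{thm:clifford} to each $V_i$ and add. This gives
\[
\deg\cF\ge\frac{n}{n+1}\,tr+\frac{t}{n+1}\cdot\frac{e}{n+1+e}.
\]
By Proposition \ref{prop:slope}, the last summand is at most $n(1-t)$. In particular $t<1$, so $t=\delta(X)$, and the inequality follows.
\end{proof}

\begin{lemma}\label{lem:group}
Suppose that $\dim G\ge n(n+2)$ and $X\not\simeq\P^n$. Then some subspace of $H^0(X,\cA)$ has excess at least $\max\{1,n-2\}$.
\end{lemma}

\begin{proof}
We compute ranks by orbit dimensions, as in \S\ref{ssec:ext}. If $G$ has no open orbit in $X$, then $\Lie(G\times\G_m)$ has dimension at least $(n+1)^2$ and rank at most $n$. Its excess is at least $n+1$.

Suppose now that $G\cdot x$ is open. Let $M\supset G_x^0$ be maximal among the proper connected closed subgroups of $G$, and put $a=\dim G/M$. Let $J$ be the identity component of the kernel of the action on $G/M$. By Lemma \ref{lem:classical},
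\[
\dim J\ge n(n+2)-a(a+2).
\]
Since $J$ is normal in $G$ and contained in $M$, its orbits in $G\cdot x$ have dimension at most $n-a$. We distinguish three cases.

\emph{Case $a=n$.} Then $J$ is trivial and $M=G_x^0$. Equality holds in Lemma \ref{lem:classical}, so $G/M\simeq\P^n$. A parabolic subgroup is its own normalizer, so $G_x=M$. The open orbit is complete, and $X\simeq\P^n$, contrary to our assumption.

\emph{Case $1\le a\le n-2$.} The excess of $\Lie(J\times\G_m)$ is at least
\[
(n+1)^2-a(a+2)-(n+1)(n+1-a)=a(n-1-a)\ge n-2\ge1 .
\]

\emph{Case $a=n-1$.} Here $\dim J\ge2n+1$, and the general $J$-orbits are curves. A torus acting faithfully has trivial general stabilizer. Hence a Levi subgroup of $J$ is trivial, $\G_m$, or locally isomorphic to $\mathrm{SL}_2$. In the last case the general $J$-orbits are projective lines. The normal subgroup $R^u(J)$ has a fixed point on each of them, hence acts trivially on each. This gives $\dim J=3$, which is impossible.

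So $U=R^u(J)$ has dimension at least $2n$. The stabilizer in $U$ of a smooth point is unipotent, and acts trivially on the fiber of $\widetilde X$. Thus $\Lie(U)$ has rank one, and its excess is at least $n-1$.
\end{proof}

\begin{corollary}\label{cor:gap}
If $\dim G\ge n(n+2)$ and $X\not\simeq\P^n$, then
\[
\delta(X)\le1-\frac1{5n(n+1)+1}<1-\frac1{5(n+1)^2}.
\]
\end{corollary}

\begin{proof}
For $e\ge\max\{1,n-2\}$ we have $e/(n+1+e)\ge1/5$. Apply Lemma \ref{lem:group} and Theorem \ref{thm:excess}.
\end{proof}

\subsection{The size of the unipotent radical}
Put $d=n-1$. Let $U\subset G$ be a vector group with one-dimensional general orbits, and fix $0\ne\xi\in\Lie(U)$. Let $K\subset\C(X)$ be the kernel of $\xi$. Since $U$ is commutative, $\Lie(U)=V\xi$ for a subspace $V\subset K$ containing $1$. The rational map defined by $V$ is the map of Theorem \ref{main:vector}. If its image has dimension $d$, we define $k(U)\ge1$ by requiring that the degree of the image be $k(U)^d$. Otherwise we put $k(U)=0$.

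Let $Y$ be a smooth variety with function field $K$. Take a general point $p\in Y$ and local coordinates $x_1,\ldots,x_d$ at $p$. Order the monomials by degree, and then lexicographically. For $0\ne f\in\cO_{Y,p}$, let $\ini(f)\in\Z^d_{\ge0}$ be the exponent of its smallest monomial. The Newton--Okounkov body of $V$ is
\[
\Lambda=\overline{\{\ini(f)/i:\ i\ge1,\ 0\ne f\in V^i\}}\subset\R^d_{\ge0}.
\]
By \cite{KK}, it is compact and convex, and
\begin{equation}\label{eq:volume}
\vol\Lambda=k(U)^d/d!\,.
\end{equation}
Indeed, $\dim V^i$ is the Hilbert function of the image. If the image has dimension $d$, the map is an immersion at $p$, so the values of $\ini$ on $V$ include $0$ and generate $\Z^d$.

\begin{theorem}\label{thm:vector}
If $k=k(U)\ge1$, then $\delta(X)\le\frac{n+1}{n+k}$.
\end{theorem}

\begin{proof}
By Rosenlicht's cross-section theorem, $\C(X)=K(y)$ with $\xi=\partial_y$. Let $\eta\ne0$ be a rational $d$-form on $Y$, and put $\Omega=\eta\wedge dy$. Identify $H^0(X,-mK_X)$ with the space $R_m$ of rational functions $g$ such that $g\Omega^{-m}$ is regular on $X_{\rm reg}$.

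For $f\in V$, the global vector field $f\partial_y$ preserves $\Omega$. Hence the derivation $f\partial_y$ preserves $R_m$. Since $\partial_y$ is nilpotent on $R_m$, we have $R_m\subset K[y]$. The ring $\bigoplus R_m$ is finitely generated. As $p$ is general, we may therefore assume that $R_m\subset\cO_{Y,p}[y]$ for all $m$, and that $\eta$ is regular and nonzero at $p$.

\emph{Step 1: the divisor.} Give the monomial $x^uy^j$ the weight
\[
w(u,j)=|u|-dj .
\]
The corresponding monomial valuation is $\ord_E$. Here $E$ is the exceptional divisor of the blow-up of $Y\times\P^1$ at $(p,\infty)$, with weights $(1,\ldots,1,d)$ on $(x_1,\ldots,x_d,1/y)$. Up to a unit, $\Omega$ is $x_1\cdots x_dy$ times the logarithmic volume form in these coordinates. This monomial has weight zero, so $\Omega$ has a simple pole along $E$. Taking $K_X=\dv(\Omega)$, we find that the pullback of $K_X$ has coefficient $-A$ along $E$, where $A=A_X(E)>0$. Thus the section $g\Omega^{-m}$ vanishes along $E$ to order
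\begin{equation}\label{eq:order}
\ord_E(g)+mA .
\end{equation}

\emph{Step 2: the convex body.} Order the monomials $x^uy^j$ by weight, and then lexicographically. The exponent $\ini(g)$ of the smallest monomial of $g$ extends the function $\ini$ defined above. It gives a valuation of $\C(X)$ with value group $\Z^n$ and one-dimensional leaves. Let
\[
\Delta=\overline{\{\ini(g)/m:\ 0\ne g\in R_m\}}\subset\R^d_{\ge0}\times\R_{\ge0}.
\]
The last coordinate is bounded on $\Delta$ by finite generation, and $w\le T(E)-A$ on $\Delta$. So $\Delta$ is a convex body. The sets $\frac1m\ini(R_m\setminus0)$ equidistribute in it (\cite{KK,Bou}).

Let $(b,\beta)\in\R^d\times\R$ be the barycenter of $\Delta$, and let $h$ be the maximum of the last coordinate. A basis of $R_m$ on which $\ini$ takes distinct values is compatible with $\ord_E$. By \eqref{eq:order} and Theorem \ref{thm:BJ},
\begin{equation}\label{eq:S}
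S(E)=A+|b|-d\beta .
\end{equation}
Some section has order zero along $E$, because $-K_X$ is ample. So $w$ takes the value $-A$ on $\Delta$, and $A\le dh$. A non-negative affine function on an $n$-dimensional convex body is at most $n+1$ times its mean. Therefore
\begin{equation}\label{eq:A}
A\le d(n+1)\beta .
\end{equation}

\emph{Step 3: the group action.} Let $\Delta_z\subset\R^d$ be the slice of $\Delta$ at height $z$. Suppose that $g\in R_m$ has $\ini(g)=(u,j)$, and that $0\ne f\in V^i$ with $i\le j$. Then $f\partial_y^ig\in R_m$, and
\[
\ini(f\partial_y^ig)=(u+\ini(f),\,j-i).
\]
Taking powers and passing to the limit, we obtain
\[
\Delta_z+s\Lambda\subset\Delta_{z-s}\qquad(0\le s\le z\le h).
\]
Put $\gamma(z)=(d!\vol\Delta_z)^{1/d}$. The Brunn--Minkowski inequality and \eqref{eq:volume} give $\gamma(z-s)\ge\gamma(z)+sk$. So $\gamma$ is decreasing, with $\gamma'\le-k$ almost everywhere. Hence $\gamma(z)^{d+1}\ge(d+1)k\int_z^h\gamma^d$. Integrating over $z$ gives
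\[
\int_0^h\gamma^{d+1}dz\ge(d+1)k\int_0^hz\,\gamma^d\,dz .
\]
Among the subsets of $\R^d_{\ge0}$ of volume $\gamma^d/d!$, the simplex $\{|u|\le\gamma\}$ minimizes the mean of $|u|$. The minimum is $d\gamma/(d+1)$. Consequently
\[
|b|\ge\frac d{d+1}\cdot\frac{\int_0^h\gamma^{d+1}dz}{\int_0^h\gamma^d\,dz}\ge dk\beta .
\]
Together with \eqref{eq:S} and \eqref{eq:A}, this yields
\[
S(E)\ge A+(k-1)d\beta\ge\Big(1+\frac{k-1}{n+1}\Big)A=\frac{n+k}{n+1}\,A .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:growth}
We have
\[
\dim R^u(G)\le\frac1{(n-1)!}\Big(\frac{n+1}t-n\Big)^{n-1}+2(n-1)\Big(\frac{n(n+1)}t+1\Big)^{n-2},
\]
and $\dim G\le\dim R^u(G)+n(n+2)$.
\end{theorem}

\begin{proof}
The second inequality is Lemma \ref{lem:classical}, applied to a Levi subgroup. Put $\fu=\Lie(R^u(G))$ and $c=n(n+1)/t$. We may assume $\fu\ne0$.

We construct ideals $0=\fu_0\subset\fu_1\subset\cdots\subset\fu_s=\fu$. If $\fu_{i-1}\ne\fu$, choose $\xi_i\in\fu$ whose image in the nilpotent Lie algebra $\fu/\fu_{i-1}$ is central and nonzero. Let $F_i$ be the $\C(X)$-span of $\xi_1,\ldots,\xi_i$, and put $\fu_i=\fu\cap F_i$. Since $[\fu,\xi_j]\subset F_{j-1}$ for all $j\le i$, we have $[\fu,F_i]\subset F_i$. So $\fu_i$ is an ideal. The $\xi_i$ are independent over $\C(X)$, and hence $s\le n$.

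Each $\zeta\in\fu_i$ is congruent to $f\xi_i$ modulo $F_{i-1}$ for a unique $f\in\C(X)$. This identifies $\fu_i/\fu_{i-1}$ with a subspace $V_i\subset\C(X)$. For $j\le i$, the bracket $[\xi_j,\zeta]$ lies in $F_{i-1}$ and is congruent to $\xi_j(f)\xi_i$. Thus $V_i$ lies in the common kernel $K_i$ of $\xi_1,\ldots,\xi_i$, a field of transcendence degree at most $n-i$.

The multivector $f\,\xi_1\wedge\cdots\wedge\xi_i=\xi_1\wedge\cdots\wedge\xi_{i-1}\wedge\zeta$ is regular. By Lemma \ref{lem:order}, every nonzero $f\in V_i$ has order at most $c$ at a general point of $X$. By generic smoothness, the same holds at a general point of a model of $K_i$. So $V_i$ injects into the space of $\lfloor c\rfloor$-jets at that point. It follows that
\[
\sum_{i\ge2}\dim V_i\le\sum_{i=2}^n(c+1)^{n-i}\le d\,(c+1)^{d-1}.
\]

It remains to bound $\dim V_1$. The ideal $\fu_1=V_1\xi_1$ is abelian. It is therefore the Lie algebra of a vector group $U$ with one-dimensional general orbits. Theorem \ref{thm:vector} gives $k(U)\le\frac{n+1}t-n$, and this also holds when $k(U)=0$.

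The set $\ini(V_1\setminus0)$ consists of $\dim V_1$ lattice points. Its convex hull $\Lambda_1$ lies in $\Lambda\cap[0,c]^d$. Attach a unit cube to each of these points. By monotonicity of mixed volumes and \eqref{eq:volume},
\begin{align*}
\dim V_1\le\vol\big(\Lambda_1+[0,1]^d\big)&\le\vol\Lambda_1+(c+1)^d-c^d\\
&\le\frac{k(U)^d}{d!}+d\,(c+1)^{d-1}.
\end{align*}
Adding the two estimates proves the theorem.
\end{proof}

\section{Application: K-unstability from automorphisms}\label{sec:app}

Matsushima's theorem shows that a non-reductive automorphism group rules out K-polystability. The next two criteria give explicit upper bounds for $\delta(X)$, and they require knowledge of only a subgroup.

\begin{corollary}
Let $X$ be a Fano variety of dimension $n\ge2$. Let $G'\subset\Aut^0(X)$ be a connected closed subgroup whose general orbits have dimension $r$. Suppose that $\dim G'\ge(r+1)(n+1)$, or that $G'$ is unipotent and $\dim G'>r(n+1)$. Then $X$ is K-unstable, and $\delta(X)<1-(n+1)^{-3}$.
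\end{corollary}

\begin{proof}
In the first case $\Lie(G'\times\G_m)$ has rank at most $r+1$. In the second case $\Lie(G')$ has rank $r$. In either case the excess is positive. Theorem \ref{thm:excess} gives $1/\delta(X)\ge1+\frac1{n(n+1)(n+2)}$.
\end{proof}

The K-unstability of split $\P^1$-bundles is studied in \cite{BHK} over rational homogeneous spaces, and in \cite{ZZ} for line bundles proportional to the canonical class. The following estimate requires neither assumption.

\begin{corollary}
Let $M$ be a very ample line bundle on a projective variety $Y$ of dimension $n-1\ge1$. If $X=\P_Y(\cO_Y\oplus M)$ is Fano, then
\[
\delta(X)\le\frac{n+1}{n+(M^{n-1})^{1/(n-1)}}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:vector} to $U=H^0(Y,M)$, acting by translations along the fibers.
\end{proof}

We end with the examples announced in the introduction.

\begin{example}\label{ex:wps}
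Let $X=\P(1,\ldots,1,k)$ have dimension $n\ge2$, with $k\ge2$. By Theorem \ref{thm:BJ}(4) and a count of graded automorphisms of the coordinate ring,
\[
\delta(X)=\frac{n+1}{n+k},\qquad\dim\Aut(X)=n^2+\binom{n+k-1}{n-1}.
\]
Here $\frac{n+1}{t}-n=k$, and $\dim\Aut(X)\sim k^{n-1}/(n-1)!$ as $k\to\infty$. So the leading term of Theorem \ref{main:growth} is optimal.

The unipotent radical is the space of forms of degree $k$ in $n$ variables. The image of the associated map is the Veronese variety, of degree $k^{n-1}$. So equality holds in Theorem \ref{main:vector}. Finally, for $k=2$ and $n\ge3$ we have $\delta(X)=1-\frac1{n+2}$ and $\dim\Aut(X)\ge n(n+2)$.
\end{example}

\begin{example}\label{ex:toric}
For a large integer $k$, consider in $\Z^3$ the primitive vectors
\[
v_1=(1,0,0),\quad v_2=(1,0,1),\quad v_3=(0,1,0),\quad v_4=(-1,-1,0),\quad v_\pm=\pm(1,1,k).
\]
The linear map $(a,b,c)\mapsto(a-\frac ck,b-\frac ck,\frac ck)$ fixes $v_1,v_3,v_4$. It sends $v_\pm$ to $(0,0,\pm1)$, and $v_2$ to $(1-\frac1k,-\frac1k,\frac1k)$. In the new coordinates, the convex hull of the six vectors converges to the polytope spanned by the ray generators of $\P^2\times\P^1$.

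All six vectors are vertices. For $v_3,v_4,v_\pm$ this follows from the convergence. The vectors $v_1$ and $v_2$ are the unique maximizers of $a$ and of $a-2b$ respectively, in the new coordinates. The face fan therefore defines a toric Fano threefold $X_k$. The formula in Theorem \ref{thm:BJ}(4) is continuous and invariant under linear maps, so $\delta(X_k)\to\delta(\P^2\times\P^1)=1$.

The character $(1,-1,0)$ takes the value $-1$ on $v_3$, the value $1$ on $v_1$ and $v_2$, and the value $0$ on the other generators. It is a Demazure root whose negative is not one. Hence $\Aut^0(X_k)$ is not reductive (\cite{Dem,Nill}). Thus no condition of the form $\delta(X)>1-\varepsilon$ implies reductivity, even for toric threefolds.
\end{example}

\end{document}
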